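\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rrule}[theorem]{Reduction Rule}
\setlist[enumerate]{label=(\roman*),nosep}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Approximate data reduction for the Rural Postman Problem\\ with few connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Rural Postman Problem (RPP) asks for a cheapest closed walk through a prescribed set of required edges. Let $c$ count the connected components of the required edges and $b$ their odd-degree vertices. Van Bevern, Fluschnik, and Tsidulko reduced RPP to instances with $2b+O(c/\eps)$ vertices while losing a factor of $1+\eps$ in solution quality. They conjectured that a polynomial-size approximate kernelization scheme (PSAKS) exists for the parameter~$c$ alone. We prove this conjecture with a kernel whose number of vertices is linear in~$c$. In deterministic polynomial time, we reduce any instance to one with
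\[
\tfrac32\min\{b,\;2^{O(1/\eps)}c\}+O(c/\eps)
\]
vertices and required edges. The exponent of~$c$ is optimal under the Exponential Time Hypothesis. We also answer their second question by giving a PSAKS for the directed RPP with parameter~$b+c$.
\end{abstract}

\section{Introduction}

We investigate how far instances of the following arc routing problem \cite{Orl74} can be shrunk in polynomial time if a small loss in solution quality is acceptable.

\begin{problem}[Rural Postman Problem, RPP]\leavevmode
\begin{description}[nosep]
\item[Instance:] A connected graph~$G$, edge weights $\omega\colon E(G)\to\mathbb N\cup\{0\}$, and a nonempty multiset~$R$ of \emph{required} edges of~$G$.
\item[Task:] Find a minimum-weight \emph{RPP tour}, that is, a closed walk that traverses each edge at least as often as it occurs in~$R$.
\end{description}
\end{problem}

\noindent
In the \emph{directed RPP}, $G$~is a strongly connected digraph and the walk has to respect arc directions. Throughout, $c$~is the number of (weakly) connected components formed by~$R$, and $b$~is the number of \emph{imbalanced} vertices. These are the vertices of odd degree in~$R$ or, in the directed case, those whose indegree and outdegree in~$R$ differ.

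The difficulty of RPP is governed by~$c$. For $c=1$, the problem is solvable in polynomial time however large $b$~is \cite{EJ73}. For $b=0$, it contains the metric Traveling Salesman Problem (TSP) on $c$~cities. Yet the known approximate kernel, due to van Bevern, Fluschnik, and Tsidulko \cite{BFT20}, depends on both parameters: it has $2b+O(c/\eps)$ vertices and $4b+O(c/\eps)$ required edges. Those authors left two questions. They conjectured that RPP has a polynomial-size approximate kernelization scheme (PSAKS) for the parameter~$c$ \cite[Section~5.5]{BFT20}. They also asked whether the directed RPP has one for~$b+c$ \cite[Section~7]{BFT20}. We answer both affirmatively.

\subsection{Our contributions and outline of this paper}

\Sigma%
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} proves the structural lemmas behind our main result, which is derived in Section~\ref{sec:psaks}.

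\begin{theorem}\label{thm:main}
Given a rational $\eps\in(0,1]$ and an RPP instance~$I$, one can deterministically compute an RPP instance~$I'$, in time polynomial in the encoding lengths of $I$ and~$\eps$, such that
\begin{enumerate}
\item $I'$ has at most $m=\frac32\min\{b,\,2^{O(1/\eps)}c\}+O(c/\eps)$ vertices,
\item $I'$ has at most $m$ required edges,
\item the edge weights of~$I'$ are integers in $O(m/\eps)$, and
\item for every $\alpha\ge1$, each $\alpha$-approximate solution for~$I'$ can be turned into an $\alpha(1+\eps)$-approximate solution for~$I$ in polynomial time.
\end{enumerate}
In particular, RPP parameterized by~$c$ has a PSAKS with $2^{O(1/\eps)}c$ vertices.
\end{theorem}

\noindent
Section~\ref{sec:hard} shows that the exponent of~$c$ cannot be lowered.

\begin{proposition}\label{prop:lower}
Let $0<\eta<1$. Unless the Exponential Time Hypothesis fails, RPP has no PSAKS that yields $O(c^{1-\eta})$ vertices for every fixed~$\eps$.
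\end{proposition}

\noindent
Section~\ref{sec:directed} treats directed graphs by a different method.

\begin{theorem}\label{thm:directed}
The directed RPP parameterized by $b+c$ has a deterministic PSAKS. For $\eps\in(0,1]$, it reduces an instance~$I$ in $(c+1)^{O(1/\eps)}|I|^{O(1)}$ time to one whose number of vertices, number of required arcs, and arc weights are at most $(b+1)^2(c+1)^{O(1/\eps)}$.
\end{theorem}

\paragraph{Discussion of our results.}
Theorem~\ref{thm:main} never gives more than $\frac32b+O(c/\eps)$ vertices and required edges. It therefore improves both size bounds of \cite{BFT20} for all values of $b$, $c$, and~$\eps$. Its running time is higher than their cubic one. Our factor $2^{O(1/\eps)}$ is exponential, and we have not been able to replace it by a polynomial (see Section~\ref{sec:eps}).

A natural way to remove imbalanced vertices is to fix cheap matching edges between them. As observed in \cite[Section~5.5]{BFT20}, this can be very costly, because an optimal tour may avoid all fixed edges. We do fix short matching edges, but we keep the option of \emph{undoing} them. A fixed edge gets a negative weight, and an edge of the kernel stands for a shortest path under these signed weights. The danger is that several kernel edges collect the refund for the same fixed edge. We choose the matching so that no path earns a refund of more than~$2\lambda$, for a suitable scale~$\lambda$. We then show that all conflicts among $t$~paths can be resolved at total cost $4\lambda(t-1)$, regardless of how often the paths meet.

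\subsection{Related work}

\paragraph{Classical complexity.}
Metric TSP, and hence RPP, is NP-hard to approximate within any factor below $123/122$ \cite{KLS15}. The classical approximation factor for RPP is $3/2$ \cite{Fre79}. Li et al.\ \cite{LLL+26} recently lowered it by a small constant.

\paragraph{Parameterized complexity.}
Dorn et al.\ \cite{DMNW13} and Sorge et al.\ \cite{SBNW11} studied the directed RPP through Eulerian extensions. Gutin, Wahlstr\"om, and Yeo \cite{GWY17} solve both versions of RPP in randomized time $2^c|I|^{O(1)}$ when the weights are polynomially bounded.

\paragraph{Exact kernelization.}
Unless the polynomial-time hierarchy collapses, RPP has no exact kernel of size polynomial in~$c$, even for $b=0$ and edge weights $1$ and~$2$ \cite[Section~4]{BFT20}. Some loss is thus unavoidable in Theorem~\ref{thm:main}.

\paragraph{Lossy kernelization.}
The framework is due to Lokshtanov et al.\ \cite{LPRS17}. The closest earlier work is \cite{BFT20}, and we know of no later progress on its two questions. Besides the scheme for $b+c$, it gives a PSAKS for~$c$ when all weights are polynomially bounded in~$c$. For the directed RPP, it points out a $c$-vertex kernel that turns $\alpha$-approximations into $(\alpha+1)$-approximations.

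We borrow several ideas. Keeping $O(c/\eps)$ representative vertices and moving connecting edges to them comes from \cite{BFT20}. The weight rounding follows \cite{LPRS17,BFT20}. Negating the weights of a join is a classical device \cite{Seb90,Sch03}. Our directed scheme cuts a solution into short pieces and stores a best piece of each type. This is modeled on the PSAKS for Steiner Tree \cite{LPRS17}, which rests on a theorem of Borchers and Du \cite{BD97}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set and graph theory}

We write $\uplus$ and $\setminus$ for the sum and difference of multisets, and $\sd$ for the symmetric difference of sets. Weights of multisets are counted with multiplicity. A multiset~$A$ of edges or arcs, possibly with loops, is identified with the graph it forms on the set~$V(A)$ of its end points. Connectivity always ignores directions. A \emph{path} repeats no vertex and may consist of a single vertex. A \emph{trail} in~$A$ uses each copy of an edge at most once.

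The \emph{imbalance} of a vertex in~$A$ is its degree modulo~$2$ or, in the directed case, its outdegree minus its indegree. We call $A$ \emph{balanced} if all imbalances vanish. By $\sigma(A)$ we denote half the sum of the absolute values of all imbalances. For undirected~$A$, let $\partial A$ be the set of vertices of odd degree. Then $\partial(A\uplus A')=\partial A\sd\partial A'$, and likewise $\partial(A\sd A')=\partial A\sd\partial A'$ for sets. We use the following standard facts.

\begin{proposition}[see \cite{EJ73,Sch03}]\label{prop:facts}\leavevmode
\begin{enumerate}
\item A connected balanced multiset of edges or arcs has an Euler tour.
\item A set~$A$ of non-loop edges splits into cycles and $|\partial A|/2$ paths whose ends pair up the vertices of~$\partial A$. A multiset~$A$ of arcs splits into directed cycles and $\sigma(A)$ directed paths, each leading from a vertex of positive imbalance to one of negative imbalance.
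\item Let $X$ be an even-size vertex set in a complete graph with arbitrary rational weights. A minimum-weight edge set~$A$ with $\partial A=X$ and a minimum-weight perfect matching on~$X$ are computable in polynomial time.
\item If the weights in (iii) are nonnegative and satisfy the triangle inequality, then this matching weighs no more than any multiset~$J$ with $\partial J=X$.
\end{enumerate}
\end{proposition}

\subsection{Approximate kernelization}

A solution for an instance~$I$ is \emph{$\alpha$-approximate} if its weight is at most $\alpha\cdot\OPT(I)$.

\begin{definition}[\cite{LPRS17}]
A \emph{$\beta$-approximate kernelization} is a pair of polynomial-time algorithms. The first maps an instance~$I$ to an instance~$I'$ of the same problem, whose size is bounded by a function of the parameter. The second, given $I$, $I'$, and an $\alpha$-approximate solution for~$I'$, returns an $\alpha\beta$-approximate solution for~$I$. A \emph{PSAKS} provides, for every fixed $\eps>0$, a $(1+\eps)$-approximate kernelization with a polynomial size bound.
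\end{definition}

\subsection{Approximate weight reduction}

The next lemma lets us work with rational weights until the very end. It holds for undirected and directed instances.

\begin{lemma}\label{lem:round}
Let $I=(G,R,\omega)$, where $G$~is complete with vertex set~$V(R)$, loops have weight zero, and $\omega$~is nonnegative, rational, and satisfies the triangle inequality. For rational $\eps>0$, one can compute in polynomial time nonnegative integer weights $\bar\omega\le 2|R|/\eps+1$ such that every $\alpha$-approximate solution for $\bar I=(G,R,\bar\omega)$ is $\alpha(1+\eps)$-approximate for~$I$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the largest weight. We may assume $\Delta>0$. Every RPP tour visits all vertices, so $\Delta\le\OPT(I)$. Put $\mu=\eps\Delta/(2|R|)$ and $\bar\omega(e)=\lceil\omega(e)/\mu\rceil$. By the triangle inequality, some optimal tour for~$I$ has at most $2|R|$ edges. Hence $\mu\,\OPT(\bar I)\le\OPT(I)+2|R|\mu\le(1+\eps)\OPT(I)$. The claim follows since $\omega(W)\le\mu\bar\omega(W)$ for every tour~$W$.
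\end{proof}

\section{Solution structure}\label{sec:structure}

Fix an instance $I=(G,R,\omega)$. We write
\[
V=V(R),\qquad n=|V|,\qquad r=\omega(R),\qquad \OPT=\OPT(I),
\]
and $d(u,v)$ for the distance from $u$ to~$v$ in~$G$. From now on, an edge (or arc) is any pair of vertices of~$V$, whether or not it belongs to~$G$. Note that $d(R)\le r\le\OPT$.

\subsection{Eulerian extensions}

An \emph{Eulerian extension} of a multiset~$Q$ is a multiset~$S$ with $V(S)\subseteq V(Q)$ such that $Q\uplus S$ is connected and balanced. The following correspondence is well known \cite{DMNW13,BFT20}, for both versions of RPP.

\begin{lemma}\label{lem:ee}
In polynomial time, an Eulerian extension~$S$ of~$R$ can be turned into an RPP tour of weight $r+d(S)$, and an RPP tour~$W$ can be turned into an Eulerian extension~$S$ of~$R$ with $r+d(S)\le\omega(W)$.
\end{lemma}

\begin{proof}
Given~$S$, take an Euler tour of $R\uplus S$ and replace each edge of~$S$ by a shortest path. Given~$W$, select one traversal for each element of~$R$. For each subwalk between two consecutive selected traversals, put the pair of its ends into~$S$.
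\end{proof}

\noindent
We call $S$ \emph{optimal} if $r+d(S)=\OPT$. In the rest of this section, $I$~is undirected and $B=\partial R$, so that $|B|=b$.

\subsection{Truncated matchings}

\begin{definition}\label{def:trunc}
For $\lambda>0$, let $M_\lambda$ be a minimum-weight perfect matching on~$B$ with respect to $d_\lambda=\min\{d,2\lambda\}$. Define
\[
F_\lambda=\{e\in M_\lambda\mid d(e)\le2\lambda\},\qquad
U_\lambda=B\setminus V(F_\lambda),\qquad
g(\lambda)=d_\lambda(M_\lambda)=d(F_\lambda)+\lambda|U_\lambda|.
\]
\end{definition}

\noindent
The set $F_\lambda$ is the cheapest way to balance~$R$ if a vertex may stay imbalanced for a penalty of~$\lambda$:

\begin{lemma}\label{lem:penalty}
Every multiset~$J$ of edges satisfies $g(\lambda)\le d(J)+\lambda|B\sd\partial J|$. In particular, $g(\lambda)\le r$.
\end{lemma}

\begin{proof}
Let $N$ be any perfect matching on the even-size set $B\sd\partial J$. Then $\partial(J\uplus N)=B$. Since $d_\lambda$ satisfies the triangle inequality, Proposition~\ref{prop:facts}(iv) gives $g(\lambda)\le d_\lambda(J\uplus N)\le d(J)+2\lambda|N|$. For the second claim, take $J=R$.
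\end{proof}

\noindent
Now fix $\lambda$ and abbreviate $F=F_\lambda$ and $U=U_\lambda$. On the simple complete graph on~$V$, define the \emph{signed weights}
\[
w(e)=\begin{cases}-d(e)&\text{if }e\in F,\\ \phantom{-}d(e)&\text{otherwise.}\end{cases}
\]
Every edge set~$A$ of this graph satisfies
\begin{equation}\label{eq:flip}
d(F\sd A)=d(F)+w(A)\qquad\text{and}\qquad\partial(F\sd A)=B\sd U\sd\partial A.
\end{equation}

\begin{lemma}\label{lem:signed}
Every edge set~$A$ satisfies $w(A)\ge-\lambda|\partial A|$. In particular, cycles have nonnegative signed weight, and paths have signed weight at least~$-2\lambda$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:penalty} for $J=F\sd A$, together with \eqref{eq:flip}, yields
\[
d(F)+\lambda|U|\le d(F)+w(A)+\lambda|U\sd\partial A|.
\]
It remains to use $|U\sd\partial A|\le|U|+|\partial A|$.
\end{proof}

\subsection{Uncrossing paths}

If two paths share a negative edge, their symmetric difference loses its refund twice. Since two paths can share arbitrarily many edges, the symmetric difference may be much heavier than the paths together. The following lemma finds a better edge set with the same odd-degree vertices.

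\begin{lemma}\label{lem:uncross}
Let $P_1,\dots,P_t$ be paths, not necessarily disjoint, where $t\ge1$. Let $X=\partial P_1\sd\cdots\sd\partial P_t$. In polynomial time, one can find an edge set~$A$ with
\[
\partial A=X\qquad\text{and}\qquad w(A)\le\sum_{i=1}^tw(P_i)+4\lambda(t-1).
\]
\end{lemma}

\begin{proof}
We build graphs $H_0\subseteq H_1\subseteq\dots\subseteq H_t$, where $H_0$ has no vertices. To obtain~$H_i$, walk along~$P_i$ from its first vertex. Whenever the walk is at a vertex~$x$ of~$H_{i-1}$, let $y$ be the last vertex of~$P_i$ that lies in the same component of~$H_{i-1}$ as~$x$. \emph{Skip} the subpath from $x$ to~$y$, and continue with the edge following~$y$, if there is one. This counts as a skip even if $x=y$. Let $H_i$ arise from~$H_{i-1}$ by adding both ends of~$P_i$ and all edges of~$P_i$ that were not skipped.

Suppose that $q_i$ skips occur on~$P_i$. They concern $q_i$ distinct components of~$H_{i-1}$, since the walk never returns to a component it has left. For the same reason, no added edge was already in~$H_{i-1}$. The added vertices and edges join these $q_i$ components into a single component, which contains both ends of~$P_i$, and they touch no other component. So the number of components changes by exactly $1-q_i$. As $H_t$ has at least one component, the total number of skips is
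\[
q=q_1+\dots+q_t\le t-1.
\]

Let $H$ be the edge set of~$H_t$, and let $Y$ be the multiset sum of the $q$ skipped subpaths. Then $P_1\uplus\dots\uplus P_t=H\uplus Y$, and so $X=\partial H\sd\partial Y$. Moreover, $|\partial Y|\le2q$, and Lemma~\ref{lem:signed}, applied to each skipped subpath, gives $w(Y)\ge-2\lambda q$.

For each~$i$, choose a path in~$H_t$ between the ends of~$P_i$. Let $A\subseteq H$ be the symmetric difference of these paths. Then $\partial A=X$, and hence $\partial(H\setminus A)=\partial Y$. Lemma~\ref{lem:signed} gives $w(H\setminus A)\ge-2\lambda q$. Therefore
\[
w(A)=\sum_{i=1}^tw(P_i)-w(Y)-w(H\setminus A)\le\sum_{i=1}^tw(P_i)+4\lambda q.\qedhere
\]
\end{proof}

\section{Hardness of sublinear kernelization}\label{sec:hard}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Assume that such a PSAKS exists, and fix $\theta>0$. Choose an integer~$j$ with $(1-\eta)^j<\theta$, and then $\eps>0$ with $(1+\eps)^j<123/122$.

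Turn a metric TSP instance on $N$~cities into an RPP instance with $c=N$ by requiring a zero-weight loop at each city. Apply the $(1+\eps)$-approximate kernelization $j$~times. Since $c$ never exceeds the number of vertices, this takes polynomial time and leaves $N'=O(N^{(1-\eta)^j})$ vertices.

The last instance can be solved optimally in $2^{O(N'\log N')}$ times polynomial time. Indeed, try all sets of fewer than $N'$ edges that connect its required edges, and restore balance optimally by Proposition~\ref{prop:facts}(iii). Lifting the optimum through the $j$~steps approximates metric TSP within a factor below $123/122$, in $2^{O(N^\theta)}$ times polynomial time. This approximation task is NP-hard \cite{KLS15} and $\theta$~was arbitrary. So 3-SAT is solvable in subexponential time.
\end{proof}

\section{An approximate kernelization scheme for the parameter $c$}\label{sec:psaks}

This section proves Theorem~\ref{thm:main}. Sections \ref{sec:imb} to~\ref{sec:reweight} present three reduction rules, whose errors are analyzed jointly in Section~\ref{sec:proof}.

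If $r=0$, then all distances within a component of~$R$ are zero. Moving end points and repairing balance within a component is then free. We keep one vertex with a zero-weight required loop for each component, use the weights~$d$, and apply Lemma~\ref{lem:round}. From now on, assume $r>0$ and put
\[
\delta=\eps/64,\qquad\gamma=\delta r/c,\qquad\lambda_j=2^{-j}\delta^2r/c\quad\text{for }j=0,1,2,\dots
\]

\subsection{Reducing the number of imbalanced vertices}\label{sec:imb}

\begin{rrule}\label{rr:fix}
Find the least $j$ with $\lambda_j|U_{\lambda_j}|\le\delta r$. Put $\lambda=\lambda_j$, $F=F_\lambda$, and $U=U_\lambda$. Replace~$R$ by $Q=R\uplus F$.
\end{rrule}

\noindent
We have $V(Q)=V$ and $\partial Q=U$, and $Q$ has $k\le c$ components.

\begin{lemma}\label{lem:scale}
Reduction Rule~\ref{rr:fix} runs in polynomial time and yields
\[
\lambda|U|\le\delta r,\qquad\lambda c\le\delta^2r,\qquad|U|\le\min\{b,\;4^{1/\delta}c/\delta\}.
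\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:penalty} with penalty $\lambda_{i+1}=\lambda_i/2$ and $J=F_{\lambda_i}$. This gives
\[
g(\lambda_{i+1})\le d(F_{\lambda_i})+\tfrac12\lambda_i|U_{\lambda_i}|=g(\lambda_i)-\tfrac12\lambda_i|U_{\lambda_i}|.
\]
Since $0\le g\le r$, summing over~$i$ shows $\sum_{i\ge0}\lambda_i|U_{\lambda_i}|\le2r$. One of the first $\lceil2/\delta\rceil$ terms is therefore at most~$\delta r$. So $j$~exists and $j\le2/\delta$, whence $|U|\le\delta r/\lambda\le4^{1/\delta}c/\delta$. The other inequalities hold by construction. Finally, $\lambda_i|U_{\lambda_i}|\le2^{-i}n\delta r$ for all~$i$. Thus $j\le\lceil\log_2n\rceil$, and the rule computes only $O(\log n)$ matchings.
\end{proof}

\subsection{Reducing the number of balanced vertices and required edges}

We state the next lemma for edges and arcs alike, as Section~\ref{sec:directed} uses it again.

\begin{lemma}\label{lem:shortcut}
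Let $Q$ be a multiset of edges or arcs with $V(Q)=V$ and $k$~components, and let $Z\subseteq V$. In polynomial time, one can compute a multiset~$R'$, with vertex set $V'=V(R')$, such that
\begin{enumerate}
\item $Z\subseteq V'\subseteq V$, and both $|V'|$ and $|R'|$ are at most $|Z|+3\sigma(Q)+k$,
\item every vertex has the same imbalance in $R'$ as in~$Q$,
\item every component of~$Q$ meets~$V'$, and two vertices of~$V'$ are connected in~$R'$ if and only if they are connected in~$Q$, and
\item $d(R')\le d(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\sigma(Q)$. Balance~$Q$ by adding $s$ dummy edges, each joining two imbalanced vertices of one component. Take an Euler tour of each component and delete the dummy edges. This splits $Q$ into $s$ open trails and at most $k$ closed trails.

Call two trails adjacent if they share a vertex. The resulting graph on the trails has $k$ components, so a spanning forest of it has at most $s$ edges. Mark the following positions on the trails:
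\begin{itemize}[nosep]
\item the first and last position of each trail,
\item one occurrence of each vertex of~$Z$, and
\item for each edge of the forest, one occurrence of a shared vertex on each of its two trails.
\end{itemize}
For every two consecutive marked positions on a trail, put the pair of their vertices into~$R'$. This pair may be a loop.

The marked vertices number at most $(2s+k)+|Z|+s$. Each trail contributes one edge, plus one for each marked inner position, so $|R'|\le(s+k)+|Z|+2s$. This proves~(i). Each trail is replaced by a shortcut walk with the same ends, which gives (ii) and~(iv). The walks of two trails that are adjacent in the forest still share a vertex, which gives~(iii).
\end{proof}

\begin{rrule}\label{rr:net}
For each component of~$R$, follow a closed walk that traverses each of its required edges exactly twice. Put the first vertex into~$Z$. Whenever the weight traveled since the last selection exceeds~$\gamma$, put the current vertex into~$Z$. Then replace~$Q$ by the multiset~$R'$ that Lemma~\ref{lem:shortcut} returns for $Q$ and~$Z$.
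\end{rrule}

\noindent
For every $x\in V$, there is now a vertex $\bar x\in Z$ in the same component of~$R$ with $d(x,\bar x)\le\gamma$. Moreover, $|Z|\le c+2r/\gamma=c+2c/\delta$ and $\sigma(Q)=|U|/2$. Thus $\partial R'=U$, $U\cup Z\subseteq V'$, and
\begin{equation}\label{eq:size}
|V'|,\;|R'|\;\le\;m:=\tfrac32|U|+2c+2c/\delta.
\end{equation}

\subsection{Reweighting the remaining graph}\label{sec:reweight}

For distinct $u,v\in V$, let $p(u,v)$ be the minimum signed weight of a $u$-$v$ path in the complete graph on \emph{all} of~$V$. Cycles have nonnegative signed weight. So by Proposition~\ref{prop:facts}(ii), $p(u,v)$ is also the minimum of $w(A)$ over all edge sets~$A$ with $\partial A=\{u,v\}$. By Proposition~\ref{prop:facts}(iii), a path attaining it can be found in polynomial time.

\begin{rrule}\label{rr:weights}
Let $G'$ be the complete graph on~$V'$, with a zero-weight loop at each vertex and with
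\[
\omega'(u,v)=p(u,v)+4\lambda\qquad\text{for }u\ne v.
\]
Return $I_0=(G',R',\omega')$.
\end{rrule}

\begin{lemma}\label{lem:metric}
The weights $\omega'$ satisfy the triangle inequality and $0\le\omega'\le d+4\lambda$.
\end{lemma}

\begin{proof}
For $u\ne v$, Lemma~\ref{lem:signed} and the one-edge path give $-2\lambda\le p(u,v)\le d(u,v)$. For distinct $u,v,x$, Lemma~\ref{lem:uncross} with $t=2$ gives $p(u,x)\le p(u,v)+p(v,x)+4\lambda$. Adding $4\lambda$ to both sides yields the triangle inequality.
\end{proof}

\noindent
Hence $\omega'$ is the distance function of~$G'$. The next two lemmas transfer Eulerian extensions between $I$ and~$I_0$.

\begin{lemma}\label{lem:down}
Let $S^*$ be an Eulerian extension of~$R$. Then $R'$ has an Eulerian extension~$S'$ with
\[
\omega'(S')\le d(S^*)-d(F)+4\gamma c+8\lambda c+2\lambda|U|.
\]
\end{lemma}

\begin{proof}
Since $Q\uplus S^*$ is connected, there is a set $T\subseteq S^*$ of $k-1$ edges such that $Q\uplus T$ is connected. Move their end points to~$Z$ by putting
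\[
T'=\{\{\bar x,\bar y\}\mid\{x,y\}\in T\}.
\]
The edges of~$T'$ join the same components of~$Q$ as those of~$T$. So $R'\uplus T'$ is connected by Lemma~\ref{lem:shortcut}(iii).

Let $J$ arise from $S^*\setminus T$ by adding $\{x,\bar x\}$ and $\{y,\bar y\}$ for each $\{x,y\}\in T$, and then deleting loops and pairs of parallel edges. Then $J$~is a set and, as $\partial S^*=B$,
\[
\partial J=B\sd\partial T'\qquad\text{and}\qquad d(T')+d(J)\le d(S^*)+4\gamma c.
\]
By \eqref{eq:flip}, the set $A=F\sd J$ satisfies $w(A)=d(J)-d(F)$ and $\partial A=U\sd\partial T'\subseteq V'$. Split~$A$ into paths and cycles by Proposition~\ref{prop:facts}(ii). Let $N$ be the perfect matching on~$\partial A$ that joins the two ends of each path. Cycles have nonnegative signed weight, so $p(N)\le w(A)$. Also, $|N|\le|U|/2+c$.

Put $S'=T'\uplus N$. Then $\partial S'=U=\partial R'$, so $S'$ is an Eulerian extension of~$R'$. By Lemma~\ref{lem:metric},
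\[
\omega'(S')\le\bigl(d(T')+4\lambda c\bigr)+\bigl(d(J)-d(F)+4\lambda(|U|/2+c)\bigr),
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:up}
From any Eulerian extension~$S'$ of~$R'$, one can compute in polynomial time an Eulerian extension~$S$ of~$R$ with
\[
d(S)\le\omega'(S')+d(F)+4\lambda c.
\]
\end{lemma}

\begin{proof}
Delete all loops from~$S'$ and let $t=|S'|$. Replace each $\{u,v\}\in S'$ by a $u$-$v$ path of signed weight $p(u,v)$. Let $P$ be the multiset sum of these $t$~paths. Then
\[
\partial P=\partial S'=U\qquad\text{and}\qquad w(P)=\omega'(S')-4\lambda t.
\]
Since $R'\uplus S'$ is connected, Lemma~\ref{lem:shortcut}(iii) shows that $Q\uplus P$ is connected.

We first set aside edges that guarantee connectivity. Choose $c-k$ edges $T_0\subseteq F$ such that $R\uplus T_0$ has the same components as~$Q$. Choose $k-1$ edges $T_1\subseteq P$ such that $Q\uplus T_1$ is connected. Then $R\uplus T_0\uplus T_1$ is connected. By Definition~\ref{def:trunc}, $d(T_0)\le2\lambda(c-k)$. The edges of~$T_1$ join distinct components of~$Q$, so they are not in~$F$, and $w(T_1)=d(T_1)$.

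Deleting one occurrence of each edge of~$T_1$ cuts the $t$~paths into $t+k-1$ paths, some of which may be single vertices. Their total signed weight is $w(P)-d(T_1)$. Lemma~\ref{lem:uncross} turns them into an edge set~$A$ with $\partial A=U\sd\partial T_1$ and
\[
w(A)\le w(P)-d(T_1)+4\lambda(t+k-1)=\omega'(S')-d(T_1)+4\lambda(k-1).
\]
(If $t=0$, then $k=1$ and $U=\emptyset$, and $A=\emptyset$ has these properties.) Put
\[
S=(F\sd A)\uplus T_1\uplus T_0\uplus T_0.
\]
Then $R\uplus S$ is connected, and $\partial S=B$ by \eqref{eq:flip}. Finally,
\[
d(S)=d(F)+w(A)+d(T_1)+2d(T_0)\le d(F)+\omega'(S')+4\lambda(k-1)+4\lambda(c-k).\qedhere
\]
\end{proof}

\subsection{Assembling the scheme (proof of Theorem~\ref{thm:main})}\label{sec:proof}

\subsubsection{Shrinking the instance}

Apply Reduction Rules \ref{rr:fix}, \ref{rr:net}, and~\ref{rr:weights} in this order to obtain~$I_0$. By Lemma~\ref{lem:metric}, we may apply Lemma~\ref{lem:round} to~$I_0$ with accuracy~$\eps/3$. Its result is the kernel~$I'$. All steps take polynomial time.

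\subsubsection{Kernel size analysis}

By \eqref{eq:size} and Lemma~\ref{lem:scale}, $I'$ has at most
\[
\tfrac32\min\{b,\;4^{1/\delta}c/\delta\}+2c+2c/\delta
\]
vertices and required edges. This proves (i) and~(ii). Lemma~\ref{lem:round} gives~(iii).

\subsubsection{Approximation factor analysis}

Define the offset $\kappa=r+d(F)-\omega'(R')$ and the three error terms
\[
e_1=4\lambda c,\qquad e_2=4\gamma c+8\lambda c+2\lambda|U|,\qquad e_3=4\lambda m.
\]
Lemmas \ref{lem:metric} and~\ref{lem:shortcut}(iv) give $\omega'(R')\le d(Q)+4\lambda m\le r+d(F)+e_3$, that is,
\begin{equation}\label{eq:offset}
\kappa\ge-e_3.
\end{equation}
Lemma~\ref{lem:down} for an optimal~$S^*$, together with Lemma~\ref{lem:ee}, gives
\begin{equation}\label{eq:opt}
\OPT(I_0)\le\OPT-\kappa+e_2.
\end{equation}
By \eqref{eq:size} and Lemma~\ref{lem:scale},
\begin{equation}\label{eq:errors}
e_1+e_2+e_3=4\gamma c+8\lambda|U|+20\lambda c+8\lambda c/\delta\le(20+20\delta)\delta r\le\tfrac\eps3\OPT.
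\end{equation}

Now take an $\alpha$-approximate solution for~$I'$. It is $\beta$-approximate for~$I_0$, where $\beta=\alpha(1+\eps/3)\ge1$. Lemma~\ref{lem:ee} turns it into an Eulerian extension~$S'$ of~$R'$ with $\omega'(R')+\omega'(S')\le\beta\,\OPT(I_0)$. Lemmas \ref{lem:up} and~\ref{lem:ee} then yield an RPP tour for~$I$ of weight
\begin{align*}
r+d(S)&\le\omega'(R')+\omega'(S')+\kappa+e_1\\
&\le\beta(\OPT+e_2)-(\beta-1)\kappa+e_1&&\text{by \eqref{eq:opt}}\\
&\le\beta(\OPT+e_1+e_2+e_3)&&\text{by \eqref{eq:offset}}\\
&\le\alpha(1+\eps/3)^2\,\OPT\le\alpha(1+\eps)\OPT&&\text{by \eqref{eq:errors} and $\eps\le1$.}
\end{align*}
This proves~(iv) and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{On the dependence on $\eps$}\label{sec:eps}

The exponential factor enters only through Lemma~\ref{lem:scale}, where $\lambda$ may have to be halved $O(1/\eps)$ times. If Reduction Rule~\ref{rr:fix} stops after $j$ halvings, the kernel has $O(2^jc/\eps)$ vertices. The factor can also be moved from the size into the running time by a routine case distinction.

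\begin{remark}
RPP has a PSAKS with at most $1+c\log_2c$ vertices, independently of~$\eps$, that runs in $|I|^{O(1)}+f(\eps)$ time for a computable function~$f$. Indeed, let $h(\eps)\,c$ be the vertex bound of Theorem~\ref{thm:main}. If $h(\eps)\le\log_2c$, return that kernel. Otherwise, its size is bounded in terms of~$\eps$ alone. Then return a one-vertex instance, and let the lifting algorithm solve the kernel by brute force.
\end{remark}

\section{An approximate kernelization scheme for directed graphs}\label{sec:directed}

In this section, $I$~is a directed instance. Representatives as in Reduction Rule~\ref{rr:net} no longer suffice, since any two vertices of a required cycle may be far apart in round-trip distance. We instead keep the vertices of cheapest short walks.

\subsection{Reducing the total imbalance}

A vertex may have a large imbalance, so $\sigma(R)$ is not bounded in terms of~$b$. We first bound it by a standard proximity argument.

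Let $M$ be a minimum-weight multiset of arcs such that $R\uplus M$ is balanced. By the triangle inequality, we may assume that each arc of~$M$ leads from a vertex of negative imbalance to one of positive imbalance. Finding~$M$ is then a transportation problem. It has an integral optimal solution whose support is a forest, and such a solution is computable in polynomial time \cite{Sch03}. So we may assume that $M$ contains at most $b$ distinct arcs.

\begin{rrule}\label{rr:cap}
Let $M_0$ arise from~$M$ by lowering each multiplicity by $c-1$, but not below zero. Replace~$R$ by $Q=R\uplus M_0$.
\end{rrule}

\noindent
The multiset~$Q$ has at most $c$ components and at most $b$ imbalanced vertices. Moreover, $\sigma(Q)\le|M\setminus M_0|\le bc$.

\begin{lemma}\label{lem:cap}
Some optimal Eulerian extension of~$R$ contains~$M_0$.
\end{lemma}

\begin{proof}
Write an optimal extension as $T\uplus J$, where $|T|=c-1$ and $R\uplus T$ is connected. Among all such choices, minimize $|J\setminus M|+|M\setminus J|$. Let $D$ consist of the arcs of $J\setminus M$ and the reverses of the arcs of $M\setminus J$. The imbalances of~$D$ are the negatives of those of~$T$. By Proposition~\ref{prop:facts}(ii), $D$~splits into cycles and at most $c-1$ paths.

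Suppose that there is a cycle, formed by arcs $C^+\subseteq J\setminus M$ and the reverses of arcs $C^-\subseteq M\setminus J$. The multiset $(M\setminus C^-)\uplus C^+$ balances~$R$, so $d(C^+)\ge d(C^-)$. Replacing $J$ by $(J\setminus C^+)\uplus C^-$ thus keeps the extension optimal and brings $J$ closer to~$M$. This is a contradiction.

Hence $D$ consists of at most $c-1$ paths. Each arc therefore occurs at most $c-1$ times in $M\setminus J$, which means $M_0\subseteq J$.
\end{proof}

\subsection{Reducing the number of vertices}

Put $\ell=\lceil3/\eps\rceil$. Fix a \emph{representative} vertex in each component of~$Q$. An \emph{anchor} is a representative or an imbalanced vertex of~$Q$. There are at most $b+c$ anchors. A \emph{piece} is a walk of one of two kinds:
\begin{itemize}[nosep]
\item a walk $(s,v_1,\dots,v_j,t)$ between anchors $s$ and~$t$, where $0\le j\le2\ell+1$, or
\item a closed walk $(v_1,\dots,v_j,v_1)$, where $1\le j\le\ell$.
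\end{itemize}
The \emph{type} of a piece records its kind, the anchors $s$ and~$t$ if present, and the sequence of components of~$Q$ that contain $v_1,\dots,v_j$.

\begin{rrule}\label{rr:pieces}
For each type, compute a piece of minimum weight with respect to~$d$. Let $Z$ consist of all anchors and all vertices of these pieces. Replace~$Q$ by the multiset~$R'$ that Lemma~\ref{lem:shortcut} returns for $Q$ and~$Z$.
\end{rrule}

\noindent
There are at most $((b+c)^2+1)(c+1)^{2\ell+1}$ types. A cheapest piece of a given type is a shortest path in a layered graph, where for the second kind we try all choices of~$v_1$.

\begin{lemma}\label{lem:pieces}
The multiset $Q$ has an Eulerian extension~$S$ with $V(S)\subseteq Z$ and $r+d(M_0)+d(S)\le(1+1/\ell)\OPT$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap}, $Q$ has an Eulerian extension~$S^*$ with $r+d(M_0)+d(S^*)=\OPT$. Split $S^*$ into cycles and paths between imbalanced vertices of~$Q$. We call these cycles and paths \emph{routes}.

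\emph{Clusters.}
Let $S_0$ contain, for each of the paths, the arc from its first to its last vertex. Then $Q\uplus S_0$ is balanced and $d(Q\uplus S_0)\le\OPT$. Call the components of $Q\uplus S_0$ \emph{clusters}. Each cluster~$K$ has an Euler tour, so
\begin{equation}\label{eq:roundtrip}
d(u,v)+d(v,u)\le d(K)\quad\text{for all }u,v\in V(K),\qquad\text{and}\qquad\sum_Kd(K)\le\OPT.
\end{equation}

\emph{Stops.}
Declare one cluster \emph{reached}. As long as some cluster is unreached, the connectivity of $Q\uplus S^*$ provides a route that visits both a reached and an unreached cluster. On this route, select one vertex in a reached cluster as its \emph{base}. In each unreached cluster that the route visits, select one of its vertices as a \emph{stop}, and declare the cluster reached. Each route is treated at most once, and each cluster receives at most one stop.

Now shortcut every route to its base, its stops, and, if it is a path, its two ends. Discard the cycles that were never treated. This preserves all imbalances and does not increase the weight. Each cluster stays connected, because each arc of~$S_0$ is represented by a walk with the same ends. Each cluster except the first is joined to one that was reached earlier. So the shortcut routes form an Eulerian extension of~$Q$.

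\emph{Cutting.}
Number the stops of each route consecutively in the order of traversal, starting after the base in the case of a cycle. The residues of these numbers modulo~$\ell$ divide all stops into $\ell$ classes. By \eqref{eq:roundtrip}, for some class the clusters of its stops have total weight at most $\OPT/\ell$. At each stop~$v$ of this class, insert the detour $(v,z,v)$, where $z$~is the representative of the component of~$Q$ containing~$v$. Since $z$ and~$v$ lie in the same cluster, the detours cost at most $\OPT/\ell$ in total. The result is still an Eulerian extension of~$Q$.

Cut the routes at the inserted representatives. A cycle without a detour has at most $\ell-1$ stops and a base, so it is a piece of the second kind. Every other resulting walk runs between anchors. Its inner vertices comprise at most two stops at which detours were inserted, at most $2(\ell-1)$ other stops, and at most one base. (Two runs of up to $\ell-1$ stops meet where a cycle passes its base.) So it is a piece of the first kind.

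\emph{Replacing.}
Replace each piece by the cheapest piece of its type from Reduction Rule~\ref{rr:pieces}. This does not increase the weight. It changes neither the imbalances nor the pairs of components of~$Q$ that are joined by an arc. We obtain the desired extension~$S$.
\end{proof}

\subsection{Assembling the scheme (proof of Theorem~\ref{thm:directed})}

Apply Reduction Rules \ref{rr:cap} and~\ref{rr:pieces}. Let $I_0$ be the instance on the complete digraph on $V'=V(R')$ with weights~$d$ and required arcs~$R'$. Return the result~$I'$ of applying Lemma~\ref{lem:round} to~$I_0$ with accuracy~$\eps/3$. The bound on the number of types gives the stated running time. Together with Lemma~\ref{lem:shortcut}(i), it also gives
\[
|V'|,\;|R'|\le|Z|+3bc+c\le(b+1)^2(c+1)^{O(1/\eps)}.
\]
The bound on the weights follows from Lemma~\ref{lem:round}.

By Lemma~\ref{lem:shortcut}(ii) and~(iii), a multiset of arcs on~$V'$ is an Eulerian extension of~$R'$ if and only if it is one of~$Q$. Put $\kappa=r+d(M_0)-d(R')$. Then $\kappa\ge0$ by Lemma~\ref{lem:shortcut}(iv), and Lemma~\ref{lem:pieces} gives
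\[
\OPT(I_0)\le(1+1/\ell)\OPT-\kappa.
\]
An $\alpha$-approximate solution for~$I'$ is $\beta$-approximate for~$I_0$, where $\beta=\alpha(1+\eps/3)$. By Lemma~\ref{lem:ee}, it yields an Eulerian extension~$S'$ of~$R'$ with $d(R')+d(S')\le\beta\,\OPT(I_0)$. Then $M_0\uplus S'$ is an Eulerian extension of~$R$. The corresponding RPP tour for~$I$ has weight
\[
\kappa+d(R')+d(S')\le\beta(1+1/\ell)\OPT-(\beta-1)\kappa\le\alpha(1+\eps/3)^2\,\OPT\le\alpha(1+\eps)\OPT.
\]
This proves Theorem~\ref{thm:directed}.\qed

\section{Conclusion}

For every fixed~$\eps$, the undirected RPP has a $(1+\eps)$-approximate kernel with $O(c)$ vertices, without any restriction on the weights or on the number of imbalanced vertices. The exponent of~$c$ is optimal under the Exponential Time Hypothesis. The directed RPP has a PSAKS for the parameter $b+c$.

Two stronger statements remain unproved. The first is a kernel for the undirected RPP with $(c/\eps)^{O(1)}$ vertices, computable in time polynomial in $|I|$ and~$1/\eps$. The second is a PSAKS for the directed RPP with parameter~$c$ alone. Our proof does not extend to that case, because Lemma~\ref{lem:uncross} relies on two traversals of an edge canceling each other.

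\end{document}
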